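\documentclass[preprint,eqsecnum,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The Physical Process First Law for Horizons with Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a small Killing energy $E_\chi$ crosses a bifurcate Killing horizon, the area grows by $\Delta A=8\pi E_\chi/\kappa$. The usual derivation of this physical process first law breaks down at caustics, and is therefore limited to weakly self-gravitating objects of radius $r^{d-2}\gg E_\chi/\kappa$. We remove this limitation. For any bifurcate Killing horizon in $d\ge3$ dimensions that is smooth and settles down at late times, we prove that the law holds for an object of small mass $m$ and of any size or compactness, including a black hole. The relative error is $O(m^{1/(d-2)})$, times a logarithm for $d=3$, uniformly in $r$. For a parallel beam of null matter crossing a Rindler horizon, the law is exact at any strength. For a thin shell of such matter with arbitrary profile and cross section $A_{\rm obj}$, the area of the newly added generators lies between $\Delta A/(d-2)-A_{\rm obj}$ and $\Delta A$. The constants are optimal and give the sharp form of the threshold for caustics.
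\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

The first law of black hole mechanics can be read either as a comparison of stationary solutions \cite{BCH} or as a statement about a process. In the second reading \cite{HH,Carter,Wald,GW}, a flux $E_\chi$ of the energy conjugate to the horizon-generating Killing field $\chi$ changes the area according to
\be
\frac{\kappa}{8\pi}\Delta A=E_\chi . \label{first}
\ee
This version refers only to a neighborhood of the horizon, so one may hope that it applies to horizons of every kind.

The standard derivation linearizes the Raychaudhuri equation along each generator. As Jacobson and Parentani stressed \cite{JP}, this step fails if caustics form and new generators join the horizon. Building on \cite{membrane,Suen}, Amsel, Marolf, and Virmani \cite{AMV} showed that caustics need only be avoided to the future of the unperturbed past horizon. They established (\ref{first}) for any bifurcate Killing horizon in $d\ge3$, provided the object is weakly self-gravitating and its radius obeys
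\be
r^{d-2}\gg E_\chi/\kappa . \label{old}
\ee
Similar conditions were obtained for moving, charged, and rotating objects in \cite{BS,BhS}. They are quite restrictive. For a mass $m$ falling into a $d=4$ black hole of mass $M\gg m$, one needs $r\gg\sqrt{mM}$, which excludes every compact object.

Later work has gone beyond this regime in several ways. One may begin at a cut to the future of the caustics, at the price of additional terms \cite{MCGS,SFV}. One may also replace the area of the event horizon by another entropy, either perturbatively \cite{HWZ,Fu} or exactly \cite{APS,Koivisto}. The caustics themselves are known in detail for mergers with infinite mass ratio \cite{EM,GHR}. Closest to our subject is the work of Hamerly and Chen \cite{HC}, who used an impulse approximation to treat point masses and strings falling into a $d=4$ Schwarzschild black hole. For a point mass they recovered the expected $\Delta A$ and found that new generators supply half of it. To our knowledge, however, (\ref{first}) has not been derived for general horizons and objects when (\ref{old}) fails.

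In section \ref{law} we show that condition (\ref{old}) can be dropped. For an object of mass $m$ and any size, and for any fixed compact patch of horizon containing the point where the object crosses, we obtain
\be
\frac{\kappa}{8\pi}\Delta A=E_\chi+\frac1{8\pi}\int_{{\cal C}_f}\hat\theta\,dA+O\!\left(m^{1+\frac1{d-2}}\right), \label{main}
\ee
with an extra factor $\ln(1/m)$ in the error for $d=3$. Here $\hat\theta$ is the expansion on the final cut ${\cal C}_f$, which disappears as the horizon settles down. As in \cite{AMV}, $\Delta A$ is counted from the unperturbed past horizon, but it now includes the new generators. The idea is that the area of a cut of a Killing horizon does not depend on the shape of the cut, however creased it may be. It then suffices to follow the generators at the edge of the patch, and to have a rough bound on the position of the horizon elsewhere. That bound is derived from causality in appendix \ref{app}.

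In section \ref{new} we turn to exact solutions describing null matter. We show that (\ref{first}) then has no corrections at all. For thin shells, we show that the area of the new generators obeys the sharp bounds
\be
\frac{\Delta A}{d-2}-A_{\rm obj}\ \le\ A_{\rm new}\ \le\ \Delta A, \label{bounds}
\ee
where $A_{\rm obj}$ is the area through which the matter passes. Section \ref{low} comments on low dimensions, and section \ref{disc} discusses the meaning and the limits of these results.

\section{The First Law through Caustics}
\label{law}

We begin by specifying the processes to be considered. We set $G=1$ and $n=d-2\ge1$, and measure lengths in a fixed unit set by the background. Near the unperturbed future horizon $H_0$, the background metric has the Gaussian null form
\be
g_0=-2\,dU dV+U^2a\,dV^2+2Ub_A\,dVdx^A+q_{AB}\,dx^Adx^B . \label{bg}
\ee
The $x^A$ are coordinates on the bifurcation surface, $a$, $b_A$, $q_{AB}$ are smooth functions of $(UV,x)$, and $\chi=\kappa(V\partial_V-U\partial_U)$. The surface $H_0$ is $U=0$, its exterior is $U<0$, and the past horizon is $V=0$. We write $dA_0$ for the area element of $q_{AB}(0,x)$. The background may contain stationary matter and a cosmological constant.

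Let $D$ be a compact region of the bifurcation surface with smooth, possibly empty, boundary. The object follows a timelike curve $\gamma$ of the background, which crosses $H_0$ at $V=V_*>0$ and at an interior point of $D$. We fix $V_1>V_*$ and $\ell>0$, and work in the box
\be
|U|\le U_0,\qquad |V|\le V_1,\qquad {\rm dist}(x,D)\le2\ell .
\ee
Here $U_0$ is a small constant depending only on the data above. In particular, within the box $\gamma$ stays close to its crossing point. Let $\varrho$ be the coordinate distance from $\gamma$, and define
\be
s=m^{1/n}.
\ee
Up to a constant, $s$ is the threshold radius in (\ref{old}). We call the region $\varrho\le s$ the tube.

We consider a family of solutions of the Einstein equations, labeled by $m\to0$, with the following properties. The letters $C,c$ denote positive constants independent of $m$.
\begin{itemize}
\item[$i$)] For $\varrho\ge s$ the metric is $g_0+h$, with $h$ smooth and
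\be
|\partial^jh|\le C\,m\,\varrho^{\,1-n-j},\qquad j=0,1,2. \label{fall}
\ee
\item[$ii$)] Inside the tube the metric is arbitrary, and may have singularities hidden behind the horizon. We ask only that $t=U+V$ not decrease along future-directed causal curves.
\item[$iii$)] The horizon ${\cal H}$ is the boundary of an open past set ${\cal P}$, the exterior. Each of its points in the box lies on a null generator which, followed to the future, stays in ${\cal H}$ and eventually leaves the box. The face $U=U_0$ lies behind ${\cal H}$. Near $V=V_1$ the exterior is $U<f(V,x)$, where $f$ is smooth and is $O(m)$ together with its first two derivatives.
\end{itemize}

Condition $i$) is the usual Coulomb falloff, which is insensitive to the radius of the object. In $d=4$ it is the behavior assumed in derivations of the self-force \cite{GrW}; see \cite{Hintz} for a construction of solutions containing small black holes. Condition $ii$) allows a black hole in horizon-penetrating coordinates. Condition $iii$) says that no singularity lies on the horizon, and that the horizon is a small smooth perturbation {\it after} the object has passed. We assume nothing about its expansion, shear, or smoothness at earlier times, and we use no energy condition.

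Let ${\cal C}_f$ be the cut of ${\cal H}$ with $V=V_1$ and $x\in D$. Let ${\cal C}_i$ consist of the points of ${\cal H}$ in the box, with $V=0$ and ${\rm dist}(x,D)\le\ell$, which lie on generators that reach ${\cal C}_f$. We wish to compute the difference $\Delta A=A_f-A_i$ of their areas.

The first step is to apply the standard linear argument to a fictitious perturbation. Let $\tilde h$ be any smooth extension of $h$ into the tube; it need not solve any equation there. Consider the metric $g_0+\epsilon\tilde h$ and its outgoing null hypersurface through the cut $V=V_1$, $U=\epsilon f(V_1,x)$. At fixed $m$ and sufficiently small $\epsilon$, this hypersurface has no caustics for $0\le V\le V_1$. Label its generators by their final position $y$, and let $\delta=d/d\epsilon|_{\epsilon=0}$. Let $\alpha(V,y)$ be $\delta$ of the logarithm of the area element. The expansion, shear, and inaffinity all vanish at $\epsilon=0$, so the Raychaudhuri equation gives
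\be
\partial_V^2\alpha=-\delta(R_{\mu\nu}k^\mu k^\nu)=:-\tau[\tilde h], \label{ray}
\ee
where $k$ is the tangent with $k^V=1$.

Boost invariance and smoothness imply $R_{VV}=O(U^2)$ and $R_{VA}=O(U)$ in the background. The null condition gives $\delta k^U=\tilde h_{VV}/2$. Hence on $H_0$
\be
\tau[\tilde h]=\delta R_{VV}+R_{UV}\tilde h_{VV}=-\delta(R^U{}_V). \label{tau}
\ee
Next, let $\xi^A(y)=\delta x^A$ be the displacement of a generator at $V=0$. Since $q_{AB}$ is independent of $U$ there, we have $\alpha(0,y)=\frac12q^{AB}h_{AB}+D_A\xi^A$, where $D_A$ is the derivative operator of $q_{AB}$. Multiplying (\ref{ray}) by $V$ and integrating yields
\be
\int_D(\alpha-V\partial_V\alpha)\Big|_{V_1}dA_0-\frac12\int_Dq^{AB}h_{AB}\Big|_{V=0}dA_0-\oint_{\partial D}\xi^A\nu_A
=\int_0^{V_1}\!dV\!\int_DdA_0\,V\tau[\tilde h], \label{lin}
\ee
where $\nu$ is the outward unit normal. The left-hand side involves only the final cut, the bifurcation surface, and the generators through $\partial D$. It is therefore independent of the extension $\tilde h$.

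This independence lets us assign an energy to an object of any compactness. We define
\be
E_\chi=\frac{\kappa}{8\pi}\int_{\varrho<s}V\tau[\tilde h]\,dVdA_0-\kappa\int_{\varrho>s}V\,T^U{}_V\,dVdA_0 , \label{energy}
\ee
where both integrals are over the part of $H_0$ appearing in (\ref{lin}). The second term is the flux of the Killing current of any matter outside the tube. The first is fixed by the field outside the tube, and is a Gauss-law charge of the kind introduced in \cite{AD,IW}. We check below that (\ref{energy}) has the expected values.

The trace and cosmological terms drop out of the component $R^U{}_V=8\pi T^U{}_V$ of the Einstein equations. By (\ref{tau}) and (\ref{fall}), outside the tube $\tau[h]+8\pi T^U{}_V$ consists of terms nonlinear in $h$, of size $O(m^2\varrho^{-2n})$. Since $H_0$ has dimension $n+1$ and is transverse to $\gamma$, their integral is bounded by
\be
Cm^2\int_s^{C}\varrho^{-n}d\varrho=
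\begin{cases}O(ms),& n\ge2,\\ O(ms\ln(1/m)),& n=1.\end{cases} \label{err}
\ee
Up to this error, the right-hand side of (\ref{lin}) is $8\pi E_\chi/\kappa$.

It remains to relate the left-hand side of (\ref{lin}) to the true horizon. At the final cut, $h$ and $f$ are $O(m)$ with two derivatives, so Taylor expansion gives
\be
A_f-\frac1\kappa\int_{{\cal C}_f}\hat\theta\,dA=|D|+\int_D(\alpha-V\partial_V\alpha)\Big|_{V_1}dA_0+O(m^2). \label{Af}
\ee
Here $|D|$ is the background area, and $\hat\theta$ is the expansion with respect to the Killing parameter $v=\kappa^{-1}\ln V$.

No such expansion is available at the initial cut, since near the object the true generators bear little resemblance to the linearized ones. We use instead two facts, which are proved in appendix \ref{app} for ${\rm dist}(x,D)\le\ell$.
\begin{itemize}
\item[(a)] The set ${\cal H}\cap\{V=0\}$ is a Lipschitz graph $U=f_0(x)$, with $f_0=O(s)$ and $\partial f_0=O(\sqrt s)$ almost everywhere.
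\item[(b)] Every generator through this graph reaches $V=V_1$ within the box, with a net change of $x$ that is $O(\sqrt s)$. The same bound holds all along the generator up to its first contact, if any, with the tube.
\end{itemize}

For $y$ in a fixed thin collar of $\partial D$, follow the null geodesic tangent to ${\cal H}$ from $V=V_1$ back to $V=0$, and call its position there $X(y)$. These geodesics stay a finite distance from $\gamma$. By (\ref{fall}), $X$ differs from the identity by $O(m)$ together with its first derivative, and $X=y+\xi+O(m^2)$. In particular, $X$ is one-to-one. By (b), a generator leaving the graph near $\partial D$ never meets the tube and is one of these geodesics. Also by (b), a generator leaving it away from $\partial D$ ends on the same side of $\partial D$ as it began. Thus ${\cal C}_i$ is exactly the graph of $f_0$ over the region $D_0$ bounded by $X(\partial D)$, and
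\be
|D_0|=|D|+\oint_{\partial D}\xi^A\nu_A+O(m^2). \label{D0}
\ee

On $V=0$ the background metric pulls back to $q_{AB}(0,x)$, whatever the function $f_0$. The metric induced on ${\cal C}_i$ is therefore
\be
q_{AB}(0,x)+h_{AB}+2h_{U(A}\partial_{B)}f_0+h_{UU}\,\partial_Af_0\,\partial_Bf_0 .
\ee
By (a), the last term is $O(ms)$, and so is the error made by evaluating $h$ at $U=0$ instead of $U=f_0$. It follows that
\be
A_i=\int_{D_0}\left(1+\tfrac12q^{AB}h_{AB}+q^{AB}h_{UA}\partial_Bf_0\right)dA_0+O(ms),
\ee
with $h$ evaluated on the bifurcation surface. Since $f_0$ is Lipschitz, we may integrate the third term by parts. The bulk and boundary terms are both $O(ms)$. With (\ref{D0}), this gives
\be
A_i=|D|+\oint_{\partial D}\xi^A\nu_A+\frac12\int_Dq^{AB}h_{AB}\Big|_{V=0}dA_0+O(ms). \label{Ai}
\ee

Subtracting (\ref{Ai}) from (\ref{Af}) reproduces the left-hand side of (\ref{lin}). We have thus proved that, {\it under conditions $i$)--$iii$),}
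\be
\frac{\kappa}{8\pi}\Delta A=E_\chi+\frac1{8\pi}\int_{{\cal C}_f}\hat\theta\,dA+O(m^{1+1/n}), \label{result}
\ee
{\it with an extra factor $\ln(1/m)$ in the error for $n=1$.} The constant in the error depends on the background, the box, $\gamma$, and the constants in $i$) and $iii$). It does not depend on what the tube contains.

The term in $\hat\theta$ is the one familiar from smooth perturbations when the final cut is not stationary \cite{MCGS,HWZ}. The usual final condition is that the first-order expansion dies away, so that $m^{-1}\int\hat\theta\,dA\to0$ when $m\to0$ and then $V_1\to\infty$. In that limit (\ref{result}) is the first law (\ref{first}).

Finally, we check the meaning of $E_\chi$ in the two cases of interest. For a weakly self-gravitating object of radius $r$, the bound (\ref{fall}) holds everywhere with $\varrho$ replaced by $\varrho+r$. We may then take $\tilde h=h$. Repeating the estimate (\ref{err}) shows that $E_\chi$ is the ordinary flux of Killing energy through $H_0$, up to a self-energy $O(m^2/r^{d-3})$, or $O(m^2\ln(2+1/r))$ for $d=3$.

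For a compact object, suppose that for $s/2\le\varrho\le2s$ near the crossing point, $h$ is the linearized field of a point mass $m$ with velocity $u^\mu$, up to terms whose $j$th derivatives are $o(ms^{1-n-j})$. Choose $\tilde h$ to be the flat-space linearized field of a smooth static sphere of mass $m$ and radius $s/2$, plus the remainder smoothly cut off inside the tube. The region of integration has volume $O(s^{n+1})$. Hence the remainder contributes $o(m)$ to the first term in (\ref{energy}), and the departure of $g_0$ from flatness contributes $O(ms)$. For the sphere, $\int\tau\,dVdA_0=-8\pi m\,u_\mu k^\mu$. The first term in (\ref{energy}) is therefore
\be
-m\,u_\mu\chi^\mu+o(m),
\ee
the Killing energy of the particle. If the object is a black hole, its own initial area is $O(m^{1+1/(n-1)})$. This is smaller than the error in (\ref{result}), so it does not matter whether we add it to $A_i$.

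\section{Characterizing the New Generators}
\label{new}

The argument above determines $\Delta A$ without saying which generators supply it. To address this question, we now study solutions for which the horizon can be found exactly.

Consider a parallel beam of null matter crossing a Rindler horizon. The metric is the plane-fronted wave \cite{Bonnor}
\be
ds^2=-2\,dUdV-2\Phi(V,x)\,dV^2+d\vec x^{\,2},\qquad \nabla^2\Phi=8\pi T_{VV}, \label{pp}
\ee
where $x\in\mathbb R^n$ and $\nabla$ acts on $x$. We take $T_{VV}$ to be any smooth function of $(V,x)$ with compact support in $0<V<V_1$, and $\Phi$ to be its Newtonian potential at each $V$. Then $\nabla\Phi$ is bounded, and at large $|x|$ we have $\nabla\Phi=O(|x|^{1-n})$ and $\nabla\nabla\Phi=O(|x|^{-n})$. Nothing is assumed to be small.

The exterior is the past of the flat region $V\ge V_1$, $U<0$. A curve parametrized by $V$ is timelike precisely when $\dot U>\frac12|\dot x|^2-\Phi$. The horizon is therefore
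\be
U=-\min\int_V^{V_1}\left(\tfrac12|\dot x|^2-\Phi\right)dV' , \label{action}
\ee
where the minimum is over paths that start at $x$ and have a free endpoint. It is attained, and is Lipschitz in $x$, because $\nabla\Phi$ is bounded. The minimizing paths are the generators. They obey $\ddot x=-\nabla\Phi$ and $\dot x(V_1)=0$, so the one ending at $y$ satisfies
\be
x(V)=y-\int_V^{V_1}(V'-V)\,\nabla\Phi\big(V',x(V')\big)\,dV' . \label{geo}
\ee

Fix $V$, and take the final patch to be a ball of large radius $R$. The displacement in (\ref{geo}) is uniformly bounded. For $|y|\sim R$ it is $O(R^{1-n})$, with derivative $O(R^{-n})$. As in section \ref{law}, the points at time $V$ that flow into the ball are thus exactly those enclosed by the image of its boundary. By (\ref{pp}), the area of any cut of constant $V$ is the Euclidean area of its projection to $\mathbb R^n$.

The change in area is then the flux of $y-x(V)$ through the sphere $|y|=R$, up to quadratic terms of order $R^{n-1}R^{1-n}R^{-n}=R^{-n}$. Replacing $x(V')$ by $y$ in (\ref{geo}) costs an error of the same order. Using Gauss's law and letting $R\to\infty$, we find
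\be
A(V_1)-A(V)=8\pi\int_V^{V_1}dV'\,(V'-V)\int d^nx\;T_{VV}. \label{exact}
\ee
This is the formula of linearized theory \cite{BS}, but here {\it it holds exactly, for every $V$ and for a beam of any strength.} At $V=0$ it reads $\Delta A=8\pi E_\chi/\kappa$.

Let us now concentrate the beam into a thin shell \cite{DtH},
\be
\Phi=\frac{\delta(V-V_*)}{V_*}\,\psi(x),\qquad \nabla^2\psi=\mu,\qquad \int\mu\,d^nx=\frac{8\pi E_\chi}{\kappa}.
\ee
Thus $\mu$ is $8\pi/\kappa$ times the Killing energy per unit area. We take it to be non-negative, H\"older continuous, and compactly supported, so that $\psi$ has continuous and bounded second derivatives. Let $S$ be the set where $\mu>0$, with area $A_{\rm obj}=|S|$. Equation (\ref{geo}) at $V=0$ becomes the thin lens equation \cite{SEF}
\be
x=y-\nabla\psi(y)=\nabla w(y),\qquad w(y):=\tfrac12|y|^2-\psi(y). \label{lens}
\ee
The derivation of (\ref{exact}) is unchanged, so $\Delta A=\int\mu$.

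Outside a rotationally symmetric shell, at distance $\rho$ from its axis, the radial tidal field in Killing parametrization is
\be
\kappa\,\psi''\,\delta(v-v_*)=-(d-3)\frac{8\pi E_\chi}{\Omega_{d-3}\,\rho^{d-2}}\,\delta(v-v_*),
\ee
where $\Omega_j$ is the volume of the unit $j$-sphere. This is the impulse by which \cite{AMV} approximates the field of a massive object. The results below are thus exact for shells, and apply to massive objects in that same approximation.

Let $N$ be the set of labels $y$ of the generators that are not yet on the horizon at $V=0$, and let $A_{\rm new}=|N|$. By (\ref{action}), $y\notin N$ if and only if $y$ is a global minimum of $\frac12|y'-x|^2-\psi(y')$ as a function of $y'$, with $x$ given by (\ref{lens}). Equivalently, the tangent plane to $w$ at $y$ lies everywhere below $w$. Hence
\be
N=\{y:\ \bar w(y)<w(y)\}, \label{N}
\ee
where $\bar w$ is the convex envelope of $w$. The same construction locates shocks in Burgers' equation \cite{Hopf}. In particular, no generators are added if and only if no eigenvalue of $\nabla\nabla\psi$ exceeds $1$ anywhere. For $n=2$ this is the familiar condition for a lens to produce no multiple images \cite{SEF}.

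We will need three properties of $\bar w$. First, $N$ is bounded. Indeed, a global minimum $y'$ solves (\ref{lens}) with the same $x$ as $y$, so $|y'-y|\le2\sup|\nabla\psi|$. For large $|y|$ the map (\ref{lens}) is one-to-one on that ball, and so $y'=y$.

Second, $\nabla\bar w$ is Lipschitz. Since $w$ grows quadratically, each $y$ is a convex combination $\sum\lambda_iy_i$ of points outside $N$ with $\bar w(y)=\sum\lambda_iw(y_i)$. For any vector $z$ we then have
\be
0\le\bar w(y+z)+\bar w(y-z)-2\bar w(y)\le\sum\lambda_i\,[w(y_i+z)+w(y_i-z)-2w(y_i)]\le C|z|^2 .
\ee
Thus $\nabla\nabla\bar w$ exists almost everywhere and is bounded and non-negative.

Third, almost everywhere outside $N$ we have $\nabla\nabla\bar w=1-\nabla\nabla\psi$, because the Lipschitz maps $\nabla\bar w$ and $\nabla w$ agree there. Almost everywhere in $N$ we have $\det\nabla\nabla\bar w=0$, because there the combination above is non-trivial and $\bar w$ is affine on the hull of the $y_i$.

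The bounds now follow by integrating the trace and the determinant of $\nabla\nabla\bar w$, in the manner of the Alexandrov--Bakelman--Pucci estimate \cite{CC}. Define $\bar\psi=\frac12|y|^2-\bar w$. It equals $\psi$ at large $|y|$, so Gauss's law gives $\int\nabla^2\bar\psi=\Delta A$. By convexity $\nabla^2\bar\psi\le n$ almost everywhere, while almost everywhere outside $N\cup S$ we have $\nabla^2\bar\psi=\mu=0$. Therefore
\be
|N\cup S|\ \ge\ \frac{\Delta A}{d-2}, \label{lower}
\ee
which implies the lower bound in (\ref{bounds}).

The integral of the Jacobian $\det\nabla\nabla\bar w$ over a large ball is the area enclosed by the image of its boundary. We computed this area in deriving (\ref{exact}). Letting the radius go to infinity, we obtain
\be
\Delta A=A_{\rm new}+\int_{\mathbb R^n\setminus N}\left[1-\det(1-\nabla\nabla\psi)\right]d^ny . \label{split}
\ee
Outside $N$ the matrix $1-\nabla\nabla\psi$ is non-negative and has trace $n-\mu$. By the arithmetic-geometric mean inequality, its determinant lies between $0$ and $(1-\mu/n)^n\le1$. The integrand in (\ref{split}) thus lies in $[0,1]$, which gives the upper bound in (\ref{bounds}).

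To see that the lower bound is sharp, let $\mu$ be a non-increasing function of $\rho=|y|$ supported in $\rho\le r$. Let $\langle\mu\rangle$ be its average within radius $\rho$, and define $r_E$ by $\Omega_{n-1}r_E^n=\Delta A$. Then $w'=\rho\,(1-\langle\mu\rangle/n)$. If $r<r_E$, the function $w$ decreases up to $r_E$ and is increasing and convex beyond it. So $N$ is the ball of radius $r_E$, (\ref{lower}) is an equality, and
\be
A_{\rm new}=\frac{\Delta A}{d-2}.
\ee
For $d=4$ this is the fraction $1/2$ found for a point mass in \cite{HC}. By (\ref{lower}), it is the smallest fraction possible for any arrangement of matter with negligible cross section.

For the same profiles, the eigenvalues of $\nabla\nabla\psi$ are $\langle\mu\rangle/n$ in the angular directions and $\mu-(n-1)\langle\mu\rangle/n\le\mu/n$ in the radial one. Their maximum is $\mu(0)/n$, so no generators are added if and only if $\mu(0)\le n$. Now (\ref{lower}) shows that {\it matter of any profile contained within radius $r$ must add generators unless}
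\be
r^{d-2}\ \ge\ \frac{8\pi}{\Omega_{d-3}}\,\frac{E_\chi}{\kappa}. \label{sharp}
\ee
The constant cannot be improved, since it is approached by monotone profiles tending to a uniform disk with $\mu=n$. For the profile obtained by projecting a homogeneous ball, $\mu(0)=2(n+1)\Delta A/(\Omega_nr^n)$. The necessary and sufficient condition for such a ball to add no generators is therefore
\be
r^{d-2}\ \ge\ \frac{16\pi(d-1)}{(d-2)\,\Omega_{d-2}}\,\frac{E_\chi}{\kappa}. \label{ball}
\ee
For $d=4$ the coefficients in (\ref{sharp}) and (\ref{ball}) are $4$ and $6$, as expected from lensing theory. The order-of-magnitude estimate of \cite{membrane,AMV} has coefficient $2$.

To see that the upper bound is sharp for $n\ge2$, write $y=(y_1,y_\perp)$ and consider a thin sheet $\mu=\epsilon\,\beta(y_1)\zeta(y_\perp)$. Here $\zeta\ge0$ is a fixed smooth bump, and $\beta\ge0$ is a bump of unit integral and width $\epsilon^2$. Then $\Delta A\propto\epsilon$ and $A_{\rm obj}=O(\epsilon^2)$. The Fourier transform of $\beta$ is bounded by $1$, so Parseval's theorem gives
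\be
\int|\nabla\nabla\psi-\mu\,e_1\otimes e_1|^2\,d^ny\le C\epsilon^2\int\frac{|k_\perp|^2}{|k|^2}\,|\hat\zeta(k_\perp)|^2\,d^nk=O(\epsilon^2),
\ee
where $e_1$ is the unit normal to the sheet. Outside $N\cup S$, the matrix $\nabla\nabla\psi$ is traceless with eigenvalues at most $1$. It is therefore bounded there, and the integrand of (\ref{split}) is at most $C|\nabla\nabla\psi|^2$. Thus $\Delta A-A_{\rm new}\le A_{\rm obj}+O(\epsilon^2)$, and $A_{\rm new}/\Delta A\to1$ as $\epsilon\to0$.

\section{The Cases $d=2,3$}
\label{low}

Both of the preceding sections include $d=3$. A point mass then produces a cone. In polar coordinates based on proper distance from the tip, its field obeys $|\partial^jh|\le Cm\varrho^{-j}$, which is (\ref{fall}) for $n=1$. The error in (\ref{result}) is $O(m^2\ln(1/m))$.

For shells in $d=3$, equation (\ref{split}) reduces to $A_{\rm new}=\int_N\mu$. The two bounds in (\ref{bounds}) coincide as $A_{\rm obj}\to0$, so both are again sharp, and a pointlike object increases the area entirely through new generators. This is natural, as there is no shear to expand the generators that miss the matter.

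For $d=2$ there are no transverse directions and the Einstein tensor vanishes identically. Our argument then has no analogue, and we have nothing to add to the examples discussed in \cite{AMV}.

\section{Discussion}
\label{disc}

We have shown that the physical process first law does not require the horizon to evolve quasi-stationarily. In any dimension $d\ge3$, it holds for objects of arbitrary size and compactness, with the error given in (\ref{result}). For null beams crossing a Rindler horizon it is exact, even when nearly all of the added area consists of new generators.

Condition (\ref{old}) still governs whether the law holds {\it generator by generator}. This can be seen in (\ref{split}). A surviving generator gains a fraction $1-\det(1-\nabla\nabla\psi)$ of its final area, which reduces to the local flux $\mu$ when $\nabla\nabla\psi$ is small. When it is not small, shear and caustics redistribute the added area over a region of size $(E_\chi/\kappa)^{1/(d-2)}$. They do not change the total, which is fixed by a Gauss law at the edge of the patch. For the integrated law, it is the patch, rather than the object, that should be large compared with $\Delta A$.

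Some limits of these results should be noted. As in the usual derivation, we have assumed that the horizon is well behaved at late times, and have not deduced this from a stability theorem. The error in (\ref{result}) is for fixed $D$ and $V_1$. It need not be uniform when both become infinite, and \cite{SFV} reports a second-order divergence in that limit for $d=4$ Rindler horizons. Also, the bounds (\ref{bounds}) are proved for null shells. For massive objects they rest on the impulse approximation, whose error we have not estimated. The first law (\ref{result}) does not use that approximation.

It would be interesting to know whether the same conclusion holds in higher-curvature gravity. Our proof used the fact that the area of the initial cut involves only first derivatives of its position. An entropy that depends on the curvature of the cut could receive contributions from the creases themselves.

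\appendix

\section{Locating the Horizon}
\label{app}

This appendix proves facts (a) and (b) of section \ref{law}. Let $V_0=V_*/4$. We consider points of the box with $|V|\le V_0$ and ${\rm dist}(x,D)\le\ell$, which we call early points. We take $U_0<V_0/2$ small enough that $dt$ and $\partial_U+\partial_V$ are timelike for $g_0$. We may also assume that, in the box, $\gamma$ has $V>3V_0$ and $dU/dt\ge c$. The constants $C,c$ below do not deteriorate as $U_0$ is reduced, and $m$ is taken small once $U_0$ is fixed. Note that (\ref{fall}) gives $|h|\le Cs$ outside the tube.

We first show that there is a constant $K$ such that every early point with $U<-Ks$ lies in the exterior. From such a point, draw a curve with
\be
\frac{dU}{dV}=\lambda\,(U^2+s),\qquad \left|\frac{dx}{dV}\right|=O(s). \label{escape}
\ee
By (\ref{bg}), this curve is timelike outside the tube if $\lambda$ is a sufficiently large constant. The solution starting at $U=-Ks$ rises by at most $3\lambda V_1s$ before it reaches $V=V_1$, and solutions starting lower remain lower. For large $K$ the curve therefore ends at $U<f$, in ${\cal P}$.

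The curve can be chosen to miss the tube. For small $U_0$, its slope $dU/dV$ is less than half that of $\gamma$. Its projection to the $(U,V)$ plane therefore comes within $O(s)$ of that of $\gamma$ only during an interval of $V$ of length $O(s)$. During this interval the tube blocks a set of values of $x$ of diameter $O(s)$. We avoid this set by shifting $x$ by $O(s)$ before $V=2V_0$, which (\ref{escape}) permits. Since ${\cal P}$ is a past set, the claim follows. Thus every early point of ${\cal H}$ has $U\ge-Ks$.

Now let $p$ be an early point of ${\cal H}$. Follow any generator from $p$ until it first meets the boundary of the box. Outside the tube we parametrize it by $t$, so that its velocity is bounded and $\dot V=1-\dot U$. The null condition then implies
\be
\dot U\ \ge\ \dot U^2+\tfrac14|\dot x|^2-C(U^2+s). \label{cone}
\ee
If the generator meets the tube, delete the whole segment between its first and last points in the tube. The ends of this segment lie within $s$ of $\gamma$, and by $ii$) they are separated by $\Delta t\ge0$. Whatever happens in between, we thus have
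\be
\Delta U\ge c\,\Delta t-Cs,\qquad |\Delta x|\le C(\Delta t+s). \label{jump}
\ee

On the retained parts, (\ref{cone}) gives $\dot U\ge-C(|U|+s)$. Together with (\ref{jump}) and $U(p)\ge-Ks$, Gronwall's inequality shows that $U\ge-Cs$ there. So the generator does not exit at $U=-U_0$. It does not exit at $U=U_0$, by $iii$), nor at $V=-V_1$, since $t$ does not decrease. Integrating (\ref{cone}) and adding (\ref{jump}) gives
\be
\int|\dot x|^2dt+\Delta t\le C(U_0+s).
\ee
Hence $x$ changes by $O(\sqrt{U_0+s})$, which is less than $\ell$ for small $U_0$. The generator must therefore exit at $V=V_1$, where $U=f=O(m)$.

Applying Gronwall's inequality backward from this endpoint, again with (\ref{jump}), gives $U\le Cs$ on the retained parts. Thus $|U|\le Cs$ there, and in particular at $p$. Integrating (\ref{cone}) once more, we obtain
\be
\int\left(\dot U^2+|\dot x|^2\right)dt+\Delta t\le Cs . \label{L2}
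\ee
With the Cauchy--Schwarz inequality and (\ref{jump}), this proves (b).

We next bound the tangent at $p$. During the first interval $V_0$ of $t$, the generator stays a finite distance from $\gamma$, so $h$ and $\partial h$ are $O(m)$. The curves with $U=0$ and constant $x$ are background geodesics. The geodesic equation therefore gives
\be
|\ddot U|+|\ddot x|\le C\left(|\dot U|+|\dot x|+|U|+m\right)
\ee
on this interval. By (\ref{L2}), $|\dot U|+|\dot x|=O(\sqrt s)$ somewhere in the interval, and by Gronwall's inequality the same holds at $p$. Every generator through an early point thus has tangent $\partial_V+O(\sqrt s)$ there.

Finally, label the timelike lines along $\partial_U+\partial_V$ by $x$ and $z=V-U$, with $|z|\le V_0/2$. Each line starts in ${\cal P}$ at $U=-U_0$ and ends behind the horizon at $U=U_0$. The boundary of a past set is an achronal Lipschitz hypersurface (\cite{HE}, Proposition 6.3.1). So each line meets ${\cal H}$ exactly once, at $U=F(z,x)$, where $F$ is Lipschitz and $F=O(s)$.

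Wherever $F$ is differentiable, the tangent plane to ${\cal H}$ contains a null generator and no timelike vector. It is therefore the plane orthogonal to that generator, with conormal $dU+O(\sqrt s)$. Thus $\partial F=O(\sqrt s)$ almost everywhere. The cut $V=0$ is given by $U=F(-U,x)$. By the contraction principle, this equation has a unique solution $U=f_0(x)$, which is $O(s)$ and has Lipschitz constant $O(\sqrt s)$. This proves (a).

\end{document}
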